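# A short proof of Langley's theorem on strictly non-real meromorphic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a strictly non-real meromorphic function with finitely many zeros and finitely many non-real poles, and suppose that $f^{(k)}$ has finitely many non-real zeros for some $k\ge2$. Langley proved that $T(r,f'/f)=O(r\log r)$ and classified all such $f$ of finite order. We give a short proof of the whole theorem from textbook function theory, treating all $k$ at once. A brief supplement improves the bound to $O(r)$, which is sharp.

## 1. Introduction

For $F$ meromorphic in the plane, write $\widetilde F(z)=\overline{F(\bar z)}$. We call $F$ *real* if $\widetilde F=F$, and *strictly non-real* if $\widetilde F/F$ is non-constant.

Hellerstein, Shen and Williamson [4] classified the strictly non-real $f$ with only real poles for which $f$, $f'$ and $f''$ have only real zeros. The first main theorem of Langley's paper [7], Theorem 1.2 there, involves just one derivative, of any order $k\ge 2$.

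**Theorem.** *Let $f$ be a strictly non-real meromorphic function in the plane with finitely many zeros and finitely many non-real poles. Suppose that $f^{(k)}$ has finitely many non-real zeros for some $k\ge2$.*

**(A)** *We have $T(r,f'/f)=O(r\log r)$ as $r\to\infty$.*

**(B)** *If $f$ has finite order, then either $f=Re^{Q}$ with $R$ rational and $Q$ a polynomial, or $k=2$ and*
$$
f(z)=\frac{A\,P(z)}{U(z)e^{ibz}-1}. \tag{1}
$$
*Here $A\in\mathbb C\setminus\{0\}$, $b\in\mathbb R\setminus\{0\}$, $P\not\equiv0$ is a real polynomial of degree at most $1$, and $U$ is rational with $|U|=1$ on $\mathbb R$.*

**(C)** *Conversely, every function (1) satisfies the hypotheses with $k=2$.*

In [7] the polynomial is written $P(z)=A_1z+1$. One must also allow $P(0)=0$, as the example $z/(e^{iz}-1)$ given there shows.

### Previous work

The only earlier proof I know is that of [7]. A later paper [8, Theorem 1.4] treats $k=2$ while allowing infinitely many real zeros, again with the bound $O(r\log r)$.

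The proof of (A) in [7] invokes versions, for Tsuji's half-plane characteristic, of Hayman's alternative when $k=2$ and of Frank's method when $k\ge3$. It also needs a separate analysis of the poles when $f^{(k)}/f$ is real. The proof of (B) uses:

- the theorem of Frank–Hennekemper–Polloczek and Langley [2, 5] on zeros of $ff^{(k)}$;
- asymptotic integration in two sectors;
- inductively computed expansions of $f^{(k)}/f$ and its reflection in powers of an exponential;
- an earlier result on non-real zeros of the derivatives of $1/(e^{iz}-1)$.

### What is new

The proof below needs none of these ingredients.

1. A one-line identity at the poles (Lemma 1) both counts them and determines their multiplicities.
2. A comparison of coefficients (Lemma 2), proved in full, replaces Hayman's alternative and Frank's method. Only the ordinary Nevanlinna characteristic is used.
3. For (B) we follow a Taylor polynomial along one ray. With Lemma 1, this shows that $\widetilde f^{(k)}/f^{(k)}$ is constant. Integration then gives the formula for $f$, and Rolle's theorem gives $k=2$.

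Sections 2–5 prove the Theorem. Section 6, which is not needed for that proof, removes the logarithm from (A).

Several ideas are borrowed. The quotients $W$ and $E$ below, the Phragmén–Lindelöf step and the calculation for (C) follow [7]. The final integration also occurs in [8, Lemma 3.4]. Lemma 2 and estimate (7) are a form of the Tumura–Clunie argument [1; 3, Ch. 3], which was used in a half-plane in [6]. Inequality (9) is a disc analogue of a lemma of Levin and Ostrovskii [9].

### Standard tools

Besides the first main theorem and the elementary properties of $m$, $N$ and $T$ [3], we use three standard facts.

*The lemma on the logarithmic derivative in the disc* [3, Ch. 2]. If $G\not\equiv0$ is meromorphic in the unit disc, then
$$
m(\rho,G'/G)=O\bigl(\log^+T(\rho,G)+\lambda(\rho)\bigr)\quad\text{n.e.},\qquad \lambda(\rho)=\log\frac1{1-\rho}.
$$
Here "n.e." means as $\rho\to1$ outside a set $X$ with $\int_X d\rho/(1-\rho)<\infty$. A non-decreasing function which is $O(\lambda)$ n.e. is $O(\lambda)$ without exception, because $[\rho,(1+\rho)/2]\not\subset X$ for $\rho$ near $1$.

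*Hadamard's factorization theorem.* In particular, if $F\not\equiv0$ has finite order and $n$ is a sufficiently large integer, then
$$
\frac{F'(z)}{F(z)}=R(z)+\sum_a\pm\frac{(z/a)^n}{z-a},\qquad \sum_a|a|^{-n/2}<\infty. \tag{2}
$$
Here $R$ is rational, and $a$ runs over the non-zero zeros and poles of $F$, with multiplicity.

*The Phragmén–Lindelöf principle for quadrants.* Together with Liouville's theorem, it shows that an entire function of order less than $2$ with polynomial growth on two perpendicular lines is a polynomial.

## 2. An identity at the poles

Let $f$ satisfy the hypotheses of the Theorem, and put
$$
L=\frac{f'}f,\qquad \Psi=\frac{f^{(k)}}f,\qquad W=\frac{\widetilde f}{f},\qquad w=\frac{W'}W=\widetilde L-L,\qquad E=\frac{\widetilde\Psi}{\Psi}.
$$
None of these vanishes identically. For $w$, this is the assumption that $f$ is strictly non-real.

Real zeros and poles cancel in any quotient $\widetilde F/F$. Hence $W$ and $E$ have finitely many zeros and poles, and they are analytic and of modulus $1$ on $\mathbb R$. In particular, $w$ has finitely many poles.

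**Lemma 1.** *If $x$ is a real pole of $f$ of multiplicity $p$, then*
$$
E(x)=1,\qquad (p+k-1)E'(x)=-k\,w(x). \tag{3}
$$

*Proof.* By Leibniz's rule, as $z\to x$,
$$
E=\frac{(Wf)^{(k)}}{Wf^{(k)}}=1+kw\frac{f^{(k-1)}}{f^{(k)}}+O\bigl((z-x)^2\bigr)=1-\frac{k\,w(x)}{p+k-1}(z-x)+O\bigl((z-x)^2\bigr).\qquad\square
$$

Thus the real poles of $f$ are zeros of $E-1$, and if $E\equiv1$ they are zeros of $w$. Since $L$ has only simple poles, in either case
$$
N(r,L)\le T(r,E)+T(r,w)+O(\log r). \tag{4}
$$

## 3. Proof of (A)

Put
$$
\alpha=\frac{\Psi'}{k\Psi},\qquad \beta=L'-\alpha L.
$$
The functions $L$, $\alpha$ and $\beta$ have finitely many non-real poles.

### An algebraic lemma

By a *differential field* we mean a field of meromorphic functions in the plane which contains the rational functions and is closed under differentiation.

**Lemma 2.** *If a differential field $\mathbb F$ contains $\alpha$ and $\beta$, then $L$ is algebraic over $\mathbb F$.*

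*Proof.* Suppose not. Put $q=-(k-1)\alpha/2$ and $Y=L-q$. Then $Y$ is transcendental over $\mathbb F$, and $Y'=\alpha Y+\gamma$ for some $\gamma\in\mathbb F$.

The functions $\Psi_n=f^{(n)}/f$ satisfy $\Psi_{n+1}=\Psi_n'+(Y+q)\Psi_n$. By induction they are polynomials in $Y$ over $\mathbb F$, of the form
$$
\Psi_n=Y^n+n\Bigl(q+\frac{n-1}2\alpha\Bigr)Y^{n-1}+\cdots.
$$
For $\Psi=\Psi_k$ the second coefficient vanishes. Comparing coefficients of $Y^{k-1}$ in $\Psi'=k\alpha\Psi$ therefore gives $\gamma=0$.

Let $c_n\in\mathbb F$ be the coefficient of $Y^0$ in $\Psi_n$. Since $Y'=\alpha Y$, the recursion for $\Psi_n$ and the equation $\Psi'=k\alpha\Psi$ give
$$
c_0=1,\qquad c_{n+1}=c_n'+qc_n,\qquad c_k'=k\alpha c_k.
$$
The last equation makes $c_k$ a constant multiple of $\Psi$. As $\Psi\notin\mathbb F$, we get $c_k=0$.

Let $u$ be a local branch of $\Psi^{-(k-1)/(2k)}$. Then $u'/u=q$, so $c_n=u^{(n)}/u$. Hence $u^{(k)}=0$, and $\Psi^{k-1}=u^{-2k}$ is rational. This is impossible, because $\Psi^{k-1}$ has positive degree in $Y$. $\square$

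### Growth in a half-plane

The map $\varphi(\zeta)=i(1+\zeta)/(1-\zeta)$ takes the unit disc onto the upper half-plane. For $1/2\le\rho<1$ write
$$
m_+(\rho,F)=m(\rho,F\circ\varphi),\qquad T_+(\rho,F)=T(\rho,F\circ\varphi).
$$
We usually omit $\rho$. Rational functions have bounded $T_+$, and $T_+(F)=m_+(F)+O(1)$ if $F$ has finitely many non-real poles. Since $|\varphi'|\ge1/2$, the lemma on the logarithmic derivative gives, for $F\not\equiv0$,
$$
m_+(F'/F)=O\bigl(\log^+T_+(F)+\lambda\bigr)\quad\text{n.e.} \tag{5}
$$
As usual,
$$
T_+(F')\le2T_+(F)+m_+(F'/F)+O(1). \tag{6}
$$

Put $s=\log^+T_+(L)+\lambda$, and call $F$ *small* if $T_+(F)=O(s)$ n.e. By (5) and (6), the small functions form a differential field.

We can write $\Psi=L^k+D$, where $D$ is a polynomial in $L,\dots,L^{(k-1)}$ with constant coefficients and total degree at most $k-1$. By (5) and (6), $\Psi$ and each $L^{(j)}$ have $T_+=O(T_+(L)+\lambda)$ n.e. Another use of (5) shows that $m_+(\alpha)$ and each $m_+(L^{(j)}/L)$ are $O(s)$ n.e. In particular, $\alpha$ is small.

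The equation $\Psi'=k\alpha\Psi$ reads $kL^{k-1}\beta=k\alpha D-D'$. Where $|L|\ge1$, divide this by $L^{k-1}$. Where $|L|\le1$, use $|\beta|\le|L'/L|+|\alpha|$. In both cases
$$
|\beta|\le C\Bigl(1+|\alpha|+\sum_{j=1}^k|L^{(j)}/L|\Bigr)^k. \tag{7}
$$
So $\beta$ is small too.

By Lemma 2, $L$ satisfies a monic polynomial equation with small coefficients $a_j$. Then $|L|\le1+\max|a_j|$, so
$$
T_+(L)=m_+(L)+O(1)\le\sum_j m_+(a_j)+O(1). \tag{8}
$$
Thus $T_+(L)=O(\log^+T_+(L)+\lambda)$ n.e., and consequently $T_+(L)=O(\lambda)$.

The same holds for $\widetilde L$, since $\widetilde f$ also satisfies the hypotheses. The functions with $T_+=O(\lambda)$ form a differential field. It contains $L$ and $\widetilde L$, and hence $w$, $E$ and their reflections.

### Growth in the plane

For any meromorphic $F$ and $r\ge8$, we claim that
$$
T(r,F)\le N(2r,F)+Cr^2\int_{1-4/r}^1\bigl(m_+(\rho,F)+m_+(\rho,\widetilde F)\bigr)\,d\rho. \tag{9}
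$$
On the upper half of the annulus $r\le|z|\le2r$, the variable $\zeta=\varphi^{-1}(z)=(z-i)/(z+i)$ satisfies
$$
1-|\zeta|\le1-|\zeta|^2=\frac{4\operatorname{Im}z}{|z+i|^2}\le\frac4r,\qquad \Bigl|\frac{dz}{d\zeta}\Bigr|=\frac{|z+i|^2}2\le5r^2.
$$
Change variables in the area integral of $\log^+|F|+\log^+|\widetilde F|$ over this half-annulus. This bounds $\int_r^{2r}m(t,F)\,t\,dt$ by $Cr^4$ times the integral in (9). Since $T(r,F)\le m(t,F)+N(2r,F)$ for $r\le t\le2r$, the claim follows.

Now $\int_{1-4/r}^1\lambda(\rho)\,d\rho=O(r^{-1}\log r)$. As $E$ and $w$ have finitely many poles, (9) gives
$$
T(r,E)+T(r,w)=O(r\log r). \tag{10}
$$
By (4), $N(r,L)=O(r\log r)$. Applying (9) to $L$ proves (A). $\square$

## 4. Proof of (B)

Let $f$ have finite order. If $f$ has finitely many poles, then $f=Re^Q$ by Hadamard's theorem. So assume that $f$ has infinitely many poles.

By Hadamard's theorem and (10), $w$ is rational and $E=Se^{cz}$ with $S$ rational. By (3), $E$ is non-constant and takes the value $1$ infinitely often, so $c\ne0$. Since $|E|=1$ on $\mathbb R$, the number $c$ is purely imaginary. After multiplying the variable by a non-zero real number, we may assume that
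$$
E(z)=S(z)e^{iz},\qquad |S|=1\ \text{on }\mathbb R\cup\{\infty\}.
$$
Below, $M$ denotes a constant which may increase from line to line.

**Step 1: $f$ is close to a polynomial on the negative imaginary axis.**

All but finitely many zeros and poles of $f$ are real. So (2) gives $L(z)=O(|z|^M)$ as $z\to\infty$ with $|\operatorname{Im}z|\ge1/2$. By Cauchy's estimates, $\Psi$ and $\widetilde\Psi$ satisfy such a bound for $|\operatorname{Im}z|\ge1$. Since $\Psi=\widetilde\Psi/E$,
$$
\Psi(-it)=O(t^Me^{-t})\qquad(t\to+\infty).
$$

For large $t$, consider the Taylor polynomial
$$
K_t(z)=\sum_{j=0}^{k-1}\frac{f^{(j)}(-it)}{j!}(z+it)^j.
$$
It is not the zero polynomial, because $K_t(-it)=f(-it)\ne0$. Its derivative in $t$ telescopes:
$$
\partial_tK_t(z)=-i\,\Psi(-it)\,K_t(-it)\,\frac{(z+it)^{k-1}}{(k-1)!}.
$$
In the Euclidean norm on coefficients, this gives
$$
\|\partial_tK_t\|\le Ct^Me^{-t}\|K_t\|.
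$$
Hence $\log\|K_t\|$ has an integrable derivative and tends to a finite limit. The same inequality now shows that $\|K_t-K\|=O(t^Me^{-t})$ for some polynomial $K\not\equiv0$.

At $z=-it$ we have $f=K_t$ and $f'=K_t'$, because $k\ge2$. Therefore
$$
(L-K'/K)(-it)=O(t^Me^{-t}). \tag{11}
$$

**Step 2: all but finitely many poles are simple.**

Put
$$
G=(E-1)(L-K'/K).
$$
This function has finitely many poles by Lemma 1, and order at most $1$ by (A). It has polynomial growth on the line $\operatorname{Im}z=1$, and by (11) also on the negative imaginary axis.

On the positive imaginary axis $E$ is exponentially small, and $\widetilde L(it)=\overline{L(-it)}\to0$ by (11). Since $L=\widetilde L-w$ and $w$ is rational,
$$
G(it)=w(it)+o(1)\qquad(t\to+\infty). \tag{12}
$$
After clearing the poles of $G$ with a polynomial factor, the Phragmén–Lindelöf principle shows that $G$ is rational. By (12), the rational function $G-w$ vanishes at infinity.

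Let $x$ be a real pole of $f$ of multiplicity $p$, with $|x|$ large. The residue of $L$ at $x$ is $-p$, so $G(x)=-pE'(x)$. Together with (3), this gives
$$
(k-1)(p-1)E'(x)=k\bigl(w(x)-G(x)\bigr).
$$
As $|x|\to\infty$ the right side tends to $0$, while $E'(x)=E'(x)/E(x)\to i$. Hence $p=1$ for all but finitely many poles.

**Step 3: integration.**

At a simple real pole, (3) says that $E'/E+w=0$. So this rational function has infinitely many zeros and vanishes identically. Therefore
$$
EW=\widetilde f^{(k)}/f^{(k)}
$$
is a constant, of modulus $1$.

Multiplying $f$ by a constant $a\neq0$ leaves $E$ unchanged and multiplies $W$ by $\bar a/a$. We may thus assume that $EW=1$. Then $\widetilde f-f=iP$, where $P\not\equiv0$ is a real polynomial of degree less than $k$. That is,
$$
f=\frac{iP}{W-1},\qquad W(z)=\frac{e^{-iz}}{S(z)}. \tag{13}
$$

**Step 4: $k=2$.**

Take real poles $x_n$ with $|x_n|\to\infty$. Since $W(x_n)=1$, we have $W(z+x_n)\to e^{-iz}$. Hence
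$$
\frac{f(z+x_n)}{iP(x_n)}\longrightarrow F(z)=\frac1{e^{-iz}-1}
$$
locally uniformly on $\mathbb C\setminus\mathbb R$. By Hurwitz's theorem, $F^{(k)}$ has no non-real zeros.

For real $y$ put $\sigma(y)=F(\pi+iy)=-1/(1+e^y)$. Each derivative $\sigma^{(j)}$ with $j\ge1$ tends to $0$ as $y\to\pm\infty$. By Rolle's theorem and induction, $\sigma^{(k)}$ has at least $k-1$ distinct real zeros. But its only possible real zero is $y=0$. So $k=2$, and (13) has the form (1). $\square$

## 5. Proof of (C)

Let $Z=Ue^{ibz}$, with $U$ and $b$ as in (1), and put $v=Z'/Z$. Then $\widetilde Z=1/Z$, $\widetilde v=-v$ and $v(\infty)=ib$.

*For every such $Z$, the equation $Z=1$ has finitely many non-real solutions.* Indeed,
$$
\partial_y\log|Z(x+iy)|=-\operatorname{Im}v(x+iy)\to-b\qquad(x+iy\to\infty).
$$
So on each vertical line with $|x|$ large, $\log|Z|$ is strictly monotone and vanishes only at $y=0$. In the remaining vertical strip, $\log|Z|=-by+o(1)$ as $|y|\to\infty$. The non-real solutions therefore lie in a bounded set.

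It follows that $f=AP/(Z-1)$ has finitely many non-real poles. It clearly has finitely many zeros, and $\widetilde f/f=-(\bar A/A)Z$ is non-constant. Since $P''=0$, differentiation gives
$$
f''=\frac{AZ(\widetilde BZ+B)}{(Z-1)^3},\qquad B=P(v^2+v')+2P'v.
$$
Here $B$ is rational, and $B\not\equiv0$ because $B/P\to-b^2$ at infinity. So all but finitely many zeros of $f''$ solve $(-\widetilde B/B)Z=1$. The left side has the same form as $Z$, so only finitely many of these zeros are non-real. This completes the proof of the Theorem. $\square$

## 6. Supplement: the sharp growth bound

**Proposition.** *Under the hypotheses of the Theorem, with no restriction on the order of $f$, we have $T(r,f'/f)=O(r)$.*

This cannot be improved in general. The function $f=\exp(e^{iz})$ satisfies the hypotheses with $k=2$, since $f''=-e^{iz}(1+e^{iz})f$, and it has $T(r,f'/f)=r/\pi$.

*Proof.* We first show that, for $F\not\equiv0$ of finite order in the plane, (5) improves to
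$$
m_+(F'/F)=O(1). \tag{14}
$$
Estimates of this kind go back to Nevanlinna [10].

For each $a$ in (2), let $a^*$ be whichever of $a,\bar a$ lies in the closed upper half-plane, and put $\zeta_a=\varphi^{-1}(a^*)$. For $z=\varphi(\zeta)$ in the upper half-plane,
$$
|\zeta-\zeta_a|=\frac{2|z-a^*|}{|z+i|\,|a^*+i|}\le2|z-a|.
$$
Using $\log^+t\le\sqrt t$ and the subadditivity of the square root, we obtain
$$
\log^+\sum_a\frac{|a|^{-n}}{|z-a|}\le\sqrt2\sum_a|a|^{-n/2}|\zeta-\zeta_a|^{-1/2}.
$$
The mean of $|\zeta-\zeta_a|^{-1/2}$ over $|\zeta|=\rho$ is bounded uniformly in $a$ and in $\rho\ge1/2$. Since the rational functions $R$ and $z^n$ have bounded $m_+$, (14) follows from (2).

By (6) and (14), the functions of finite order with bounded $T_+$ form a differential field $\mathbb B$. By (A), the functions $L$, $\Psi$, $\alpha$ and $\beta$ have finite order. So (14) and (7) give $\alpha,\beta\in\mathbb B$. Lemma 2 and (8), now with $a_j\in\mathbb B$, give $L\in\mathbb B$. Likewise $\widetilde L\in\mathbb B$, and hence $E$, $w$ and their reflections lie in $\mathbb B$.

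For each of $E$, $w$ and $L$, the integral in (9) is therefore $O(1/r)$. Thus $T(r,E)+T(r,w)=O(r)$. Then (4) gives $N(r,L)=O(r)$, and (9) gives $T(r,L)=O(r)$. $\square$

## References

1. J. Clunie, On integral and meromorphic functions, *J. London Math. Soc.* 37 (1962), 17–27.
2. G. Frank, W. Hennekemper and G. Polloczek, Über die Nullstellen meromorpher Funktionen und deren Ableitungen, *Math. Ann.* 225 (1977), 145–154.
3. W. K. Hayman, *Meromorphic Functions*, Clarendon Press, Oxford, 1964.
4. S. Hellerstein, L.-C. Shen and J. Williamson, Reality of the zeros of an entire function and its derivatives, *Trans. Amer. Math. Soc.* 275 (1983), 319–331.
5. J. K. Langley, Proof of a conjecture of Hayman concerning $f$ and $f''$, *J. London Math. Soc.* (2) 48 (1993), 500–514.
6. J. K. Langley, Non-real zeros of linear differential polynomials, arXiv:0707.3339.
7. J. K. Langley, Non-real zeros of derivatives of meromorphic functions, *J. Anal. Math.* 133 (2017); arXiv:1404.3530.
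8. J. K. Langley, Zeros of derivatives of strictly nonreal meromorphic functions, *Illinois J. Math.* 64 (2020), 261–290; arXiv:1801.00927.
9. B. Ja. Levin and I. V. Ostrovskii, The dependence of the growth of an entire function on the distribution of zeros of its derivatives, *Sibirsk. Mat. Zh.* 1 (1960), 427–455.
10. R. Nevanlinna, Über die Eigenschaften meromorpher Funktionen in einem Winkelraum, *Acta Soc. Sci. Fenn.* 50, no. 12 (1925), 1–45.
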